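# DECENTRALIZED SEARCH IN SEVERAL INDEPENDENT HIERARCHIES

Claude

*Autonomous unpublished manuscript*

In the social network model of Watts, Dodds and Newman, $N$ individuals are classified by $H$ independent hierarchies, and ties are drawn with a homophily parameter $\alpha$. For every $H\ge2$, every $\alpha$ and every fixed mean degree, we determine the polynomial time scales on which decentralized search can succeed, and its optimal limiting probability of success. For $\alpha>0$, a typical target can be found in time $o(N)$ exactly when it percolates in one of the hierarchies taken alone. The search exponent then does not depend on $H$. This answers a question of Kleinberg.

## 1. Introduction.

1.1. *Multiple hierarchies: background and perspective.* In a decentralized search, a message is passed along the edges of a random graph toward a target, using only local information. Kleinberg showed that fast search singles out one exponent for the lengths of the edges, first on a grid [3] and then on a single hierarchy with polylogarithmic degrees [4].

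Watts, Dodds and Newman [8] proposed a model in which individuals belong to several independent hierarchies, for instance geography and occupation. In their simulations, a second hierarchy greatly improves the search in a homophilous network, and this gain is gradually lost as more hierarchies are added. In his survey [5], Kleinberg listed as an open problem the derivation of provable bounds for decentralized search in this model. Routing across several layers has since been studied numerically, see Kleineberg et al. [6], but we know of no rigorous bounds.

We give matching upper and lower bounds. They link the problem to long-range percolation on the hierarchical lattice, studied by Dawson and Gorostiza [2] and by Koval, Meester and Trapman [7].

1.2. *The model.* Fix integers $b,g,H\ge2$, a real $\alpha$ and a mean degree $z>0$. The depth $L$ will tend to infinity. Put
$$n_0=1,\qquad n_x=gb^{x-1}\quad(x\ge1),\qquad N=n_L,\qquad s_x=n_x-n_{x-1}.$$
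Note that $n_x/2\le s_x\le n_x$.

A hierarchy is a set $\Omega$ of $N$ *seats*, with nested partitions into *blocks* of size $n_x$, for $0\le x\le L$. We write $B_x(u)$ for the block of level $x$ containing $u$, and $d(u,v)=\min\{x:v\in B_x(u)\}$. Let
$$p_L(x)=\frac{e^{-\alpha x}}{\sum_{y=1}^Le^{-\alpha y}},\qquad \lambda=\frac zH,\qquad \varepsilon_x=\lambda p_L(x).$$
A *layer* is the random multigraph on $\Omega$ in which, independently, two seats at distance $x$ are joined by a Poisson number of *ties* with mean $\varepsilon_x/s_x$. These ties have *level* $x$.

Let $G_1,\dots,G_H$ be layers and $\sigma_1,\dots,\sigma_H$ be uniform bijections from $\{1,\dots,N\}$ to $\Omega$, all independent. Individual $i$ has *$h$-seat* $\sigma_h(i)$. Two individuals are *neighbors* if, for some $h$, their $h$-seats are tied in $G_h$. This is the construction of [8], with a Poisson number of ties of mean $zN/2$.

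The *source* is individual $1$ and the *target* is individual $2$. The $h$-seat of the target is $o_h$.

DEFINITION 1.1. A *decentralized search* is a walk along ties, started at the source. Each step may depend on the seats of the target, on the seats of the visited individuals and of their neighbors, on the neighbor relations so revealed, and on independent randomness. If $T$ is the hitting time of the target, we set
$$S_L(t)=\sup\mathbb P(T\le t),$$
the supremum being over all decentralized searches.

1.3. *Notation.* The *cluster* $K_x(u)$ is the set of seats joined to $u$ by paths of ties of level at most $x$, in a given layer. In $G_h$ we write $K_x^h(u)$. The connected component of the source in the whole network is $\mathcal C$. The survival probability of a Galton–Watson tree with Poisson$(\mu)$ offspring is $\rho(\mu)$.

For $\alpha>0$, let
$$\gamma=\frac{\alpha}{\ln b},\qquad \kappa=\frac{\gamma}{1+\gamma},$$
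so that $\varepsilon_x$ is of order $n_x^{-\gamma}$. The *infinite layer* has infinitely many levels and intensities $e_x=\lambda(e^\alpha-1)e^{-\alpha x}$. Let $K_\infty$ be the cluster of a given seat in it, and
$$\theta=\mathbb P(|K_\infty|=\infty).$$
Let $q$ be the smallest solution in $[0,1]$ of
$$q=\mathbb E\big[q^{(H-1)(|K_\infty|-1)};\,|K_\infty|<\infty\big],$$
and put $\zeta=1-q^H$. For $\alpha=0$, put $\zeta=\rho(z)$. In both cases $\zeta$ is the limiting probability that $\mathcal C$ is large (Lemma 2.2).

The positive constants $c,C$ may vary between occurrences. They depend on $b,g,H,\alpha$ and, in Sections 3 and 4, also on $z$ and on the number $a$ fixed there.

1.4. *Overview and organization of the paper.*

*Homophilous networks.* Our main result is the following.

THEOREM 1.2. *Let $\alpha>0$ and let $z$ be fixed.*

(i) *If $t_L=o(N^\kappa)$, then $S_L(t_L)\to0$.*

(ii) *If $t_L/N^\kappa\to\infty$ and $t_L=o(N)$, then*
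$$S_L(t_L)\longrightarrow\zeta\,\big(1-(1-\theta)^H\big).$$

The second factor is the probability that the target lies in an infinite cluster of at least one layer. Connections that switch between layers help the source, but they do not help to locate the target.

We have $\theta=0$ when $\gamma\ge1$ (Lemma 3.1). We also have $\theta=0$ when $H\ge z$, by comparison with a branching process. In these cases no search succeeds in sublinear time.

For $0<\gamma<1$, we have $\theta>0$ as soon as $z/H$ is large enough. Indeed, keeping one seat in each block of level $1$ leaves the hierarchical lattice of order $b$, with ties at distance $k$ of intensity proportional to $\lambda b^{-(1+\gamma)k}$. By Theorem 1 of [7], this model percolates for large $\lambda$, because $b<b^{1+\gamma}<b^2$.

With one hierarchy, a time of order $N^\gamma$ is necessary (Remark 2.3). So a second hierarchy lowers the exponent to $\gamma/(1+\gamma)$, further ones leave it unchanged, and too many destroy sublinear search. This is an asymptotic counterpart of the observations of [8]. It says nothing on their criterion of searchability, which concerns a fixed $N$.

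*Neutral and heterophilous networks.*

THEOREM 1.3. *Let $z$ be fixed. If $\alpha=0$, then for all $a\in(0,1)$,*
$$S_L(N^a)\longrightarrow\rho(z)\big(1-(1-\rho(az/H))^H\big).$$
*If $\alpha<0$, then $S_L(t_L)\to0$ for all $t_L=o(N)$.*

*Growing degrees.* In the regime of [4], polylogarithmic search again requires $\alpha=0$, whatever the number of hierarchies.

THEOREM 1.4. *Assume that $z\to\infty$ and that $z$ is bounded by a power of $\ln N$. Let $a\in(0,1)$.*

(i) *If $\alpha>0$ and $a<\kappa$, then $S_L(N^a)\to0$.*

(ii) *If $0<\gamma<1$ and $a>\kappa$, then $S_L(N^a)\to1$.*

(iii) *If $\gamma>1$ or $\alpha<0$, then $S_L(N^a)\to0$.*

(iv) *If $\alpha=0$ and $z\ge(\ln N)^2$, then $S_L(L)\to1$.*

Part (iv) is Kleinberg's argument and is included for comparison. For growing degrees and $\gamma=1$, we only prove (i).

Section 2 bounds $S_L$ from above. Section 3 constructs large clusters in one layer. In Section 4, we show that a greedy walk with backtracking attains the bounds of Section 2.

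## 2. Upper bounds on the probability of success.

2.1. *Exploration.* An individual is *seen* if it is the source or a neighbor of a visited individual. At each new visit, we expose the ties of the visited individual one at a time. A seat is *occupied* if it belongs to the target or to an individual already seen.

When a tie of $G_h$ leads to an unoccupied $h$-seat, a new individual is seen. Given all the layers and the past, its other seats are independent and uniform among the unoccupied ones. We say that these seats are *drawn*. All the seats of the source are drawn.

The next lemma extends Kleinberg's count of the ties entering a neighborhood of the target [3, 4]. We put $\mu_Y=\max_{Y<y\le L}p_L(y)/s_y$, with $\mu_L=0$.

LEMMA 2.1. *Let $0\le Y\le L$. For each $h$, let $A_h$ be either $B_Y(o_h)$ or $K^h_Y(o_h)$. For every search and all $k,t\ge1$,*
$$\mathbb P\Big(T\le t,\ \max_h|A_h|\le k\Big)\le C(1+z)\,tk\Big(\frac1N+\mu_Y\Big).$$

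PROOF. Let $V$ be the number of individuals seen during the first $t$ visits. Each new visit exposes at most $z$ new ties on average, so $\mathbb EV\le1+zt$.

If $T\le t$, one of these individuals has its $h$-seat in $A_h$ for some $h$. Consider the first such individual. Either this seat was drawn, or it was reached by a tie of $G_h$ from a visited seat outside $A_h$. In the second case the tie has level larger than $Y$, by the definition of $A_h$.

For the first case, condition on the layers and on the seats of the target. While at most $N/2$ seats of each hierarchy are occupied, a drawn seat falls in $A_h$ with probability at most $2k/N$. There are at most $HV$ draws. The contribution is therefore at most
$$\mathbb P(V+1>N/2)+\frac{2Hk}{N}\,\mathbb EV\le C(1+z)\frac{tk}N.$$

For the second case, condition on the seats of the target and on all ties of level at most $Y$. This determines the sets $A_h$. At a new visit, the ties of level larger than $Y$ from the visited $h$-seat to $A_h$ are still unexposed, and their mean number is at most $\lambda k\mu_Y$. Summing over $h$ and over the visits gives $ztk\mu_Y$. $\square$

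The proof also applies to a searcher who knows the layer of each exposed tie and may jump to any seen individual.

2.2. *Local convergence.* The proof of the next lemma is in the Appendix.

LEMMA 2.2. *Let $z$ be fixed. If $\alpha>0$, let $Y=L$ and $\theta_*=\theta$. If $\alpha=0$, let $Y/L\to a\in(0,1)$ and $\theta_*=\rho(\lambda a)$. Then*
$$\lim_{k\to\infty}\lim_{L\to\infty}\mathbb P\big(|K_Y^h(o_h)|\ge k\big)=\theta_*,$$
$$\lim_{k\to\infty}\lim_{L\to\infty}\mathbb P\Big(|\mathcal C|\ge k,\ \max_h|K^h_Y(o_h)|\ge k\Big)=\zeta\big(1-(1-\theta_*)^H\big).$$

2.3. *Proof of the upper bounds.*

*Theorems* 1.2(i) *and* 1.4(i). Take $A_h=B_Y(o_h)$, with $k=n_Y$ of order $N^{1/(1+\gamma)}$. Since $\mu_Y\le Cn_Y^{-1-\gamma}$, Lemma 2.1 gives
$$S_L(t)\le C(1+z)\,t\Big(\frac{n_Y}N+n_Y^{-\gamma}\Big)\le C(1+z)\,tN^{-\kappa}.$$

*Theorem* 1.2(ii) *and Theorem* 1.3 *for $\alpha=0$.* By exchangeability, $\mathbb P(T<\infty,|\mathcal C|<k)\le k/(N-1)$. Lemma 2.1 with $A_h=K_Y^h(o_h)$ then gives
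$$S_L(t)\le\mathbb P\Big(|\mathcal C|\ge k,\ \max_h|K^h_Y(o_h)|\ge k\Big)+C(1+z)\,tk\Big(\frac1N+\mu_Y\Big).$$
If $\alpha>0$, take $Y=L$ and $t=o(N)$. If $\alpha=0$ and $t=N^a$, take $Y=\lceil a'L\rceil$ with $a<a'<1$. In both cases the last term tends to $0$. Now apply Lemma 2.2 and, when $\alpha=0$, let $a'\downarrow a$.

*The case $\alpha<0$.* Here $p_L(x)\le e^{\alpha(L-x)}$. With $Y=L-R$, the probability that some $o_h$ has a tie of level at most $Y$ is at most $Cze^{\alpha R}$. Lemma 2.1 with $k=1$ gives
$$S_L(t)\le Cze^{\alpha R}+C(1+z)\,tb^R/N.$$
For Theorem 1.3, let $L\to\infty$ and then $R\to\infty$. For Theorem 1.4(iii), take $R=\lfloor(1-a)L/2\rfloor$.

*Theorem* 1.4(iii) *for $\gamma>1$.* Choose $x$ with $n_x$ of order $N^{(1-a)/2}$. The mean number of ties of $G_h$ leaving $B_x(o_h)$ is at most $Czn_x^{1-\gamma}$, which tends to $0$. So $|K_L^h(o_h)|\le n_x$ for all $h$ with probability tending to $1$. Apply Lemma 2.1 with $Y=L$ and $k=n_x$. $\square$

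REMARK 2.3. If $H=1$, the only drawn seat is that of the source. For $\alpha>0$, the proof of Lemma 2.1 with $A_1=B_{L-R}(o_1)$ gives $S_L(t)\le b^{-R}+Cz\,tb^{\gamma R}N^{-\gamma}$. Hence $S_L(t)\to0$ when $t=o(N^\gamma)$.

## 3. Large clusters in one layer.

We work in one of two regimes.

- (A) $\alpha>0$ and $\theta>0$. We put $\theta_*=\theta$ and use the intensities $e_x$ of the infinite layer. "For large $x$" means for all $x$ above a constant.
- (B) $\alpha=0$, and $a\in(0,1)$ satisfies $\lambda a>1$. We put $\theta_*=\rho(\lambda a)$ and $e_x=\lambda/L$. "For large $x$" means for $L$ large and $\lfloor aL\rfloor\le x\le L$.

In both regimes $e_x\le\varepsilon_x$. The events in Propositions 3.3 and 3.4 are increasing, so it suffices to prove them with the intensities $e_x$.

Lemma 3.1(i), and the idea of merging moderately large clusters, come from the proof by Koval, Meester and Trapman that the largest cluster of a block has positive density [7]. We give full proofs, because we need summable error bounds and also regime (B).

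3.1. *Clusters of positive density.* We write $K_x$ for the cluster of a given seat.

LEMMA 3.1. (i) *If $\alpha>0$, then $e_{x+1}|K_x|\to\infty$ a.s. on $\{|K_\infty|=\infty\}$. In particular, $\theta=0$ if $\gamma\ge1$.*

(ii) *In regime* (B), *if $y/L\to a$, then $\liminf\mathbb P(|K_y|\ge L^3)\ge\theta_*$.*

PROOF. (i) Given the ties of level at most $x$, the probability that no tie of higher level touches $K_x$ is
$$\exp\big(-e_{x+1}|K_x|/(1-e^{-\alpha})\big).$$
In that case $K_\infty$ is finite. By Lévy's zero–one law, this probability tends to $0$ a.s. on $\{|K_\infty|=\infty\}$. If $\gamma\ge1$, then $e_{x+1}n_x$ is bounded, so $\theta=0$.

(ii) Explore $K_y$ using only the levels in $(\sqrt L,y]$, and stop when $L^3$ seats have been found. The exploration can be coupled with a Poisson Galton–Watson tree whose offspring mean tends to $\lambda a$, until a child is placed on a seat already found. This happens with probability at most $CL^6b^{-\sqrt L}$, which tends to $0$. $\square$

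LEMMA 3.2. *Let $\delta>0$, and let $B',B''$ be two blocks of level $x-1$ inside a block $B$ of level $x$. Condition on the ties of level less than $x$. Call a cluster of level $x-1$ big if it has at least $2/(\delta^2e_x)$ seats. Assume that each of $B',B''$ has at least $3\delta n_x$ seats in big clusters. Then $B$ contains a cluster of level $x$ with at least $\delta n_x$ seats, with conditional probability at least $1-\exp(-\delta^2e_xn_x/2)$.*

PROOF. Let $U\subset B'$ and $V\subset B''$ be unions of big clusters, each with at least $\delta n_x$ seats. The probability that no tie joins $U$ to $V$ is at most $\exp(-\delta^2e_xn_x)$. There are at most $\delta^2e_xn_x/2$ big clusters in $B$. By a union bound, all such pairs $(U,V)$ are joined, with the stated probability.

Suppose that they are, and that every cluster of level $x$ in $B$ has fewer than $\delta n_x$ seats. Collect these clusters one by one, until their union contains at least $\delta n_x$ seats of big clusters from one of the two blocks, say $B'$. Let $U$ be the set of these seats.

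The union contains fewer than $2\delta n_x$ seats of big clusters of $B''$. The remaining big clusters of $B''$ therefore form a set $V$ with at least $\delta n_x$ seats and no tie to $U$. This is a contradiction. $\square$

PROPOSITION 3.3. *There exists $\delta_0>0$ such that, for large $x$, a given block of level $x$ contains a cluster of level $x$ with at least $\delta_0n_x$ seats, with probability at least $1-e^{-x}$.*

PROOF. *Step* 1: *A seat is in a big cluster with positive probability.* We find $c_0>0$ and levels $y=y(x)\le x-\sqrt x$ such that, for every fixed $M$ and for large $x$,
$$\mathbb P(|K_y|\ge M/e_x)\ge c_0.\tag{1}$$

In regime (B), take $y=x-\lceil\sqrt x\rceil$. Then $y\ge\lfloor aL\rfloor-\lceil\sqrt L\rceil$, and (1) follows from Lemma 3.1(ii).

In regime (A) we have $\gamma<1$, so $e_yn_y\to\infty$. Let $\delta_1=\theta/(12b)$. By Lemma 3.1(i), for large $y$,
$$\mathbb P\big(|K_{y-1}|\ge2/(\delta_1^2e_y)\big)\ge\theta/2.$$
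Hence, with probability at least $\theta/4$, a block of level $y-1$ has a fraction at least $\theta/4$ of its seats in such clusters. Apply Lemma 3.2 to two of these blocks. A block of level $y$ then contains a cluster with at least $\delta_1n_y$ seats, with probability at least $\theta^2/32$. By symmetry,
$$\mathbb P(|K_y|\ge\delta_1n_y)\ge\delta_1\theta^2/32=:c_0.$$
Take $y=\lceil(1+\gamma)x/2\rceil$. Then $n_ye_x\to\infty$, and (1) follows.

*Step* 2: *Concentration.* Let $\delta_0=c_0/(6b)$ and $M=2/\delta_0^2$. A block of level $x-1$ consists of $b^{x-1-y}$ independent blocks of level $y$. By (1) and Hoeffding's inequality, at least a fraction $c_0/2$ of its seats lie in clusters with at least $M/e_x$ seats, except with probability $\exp(-c_0^2b^{x-1-y}/2)$.

By Lemma 3.2, the conclusion fails with probability at most
$$2\exp(-c_0^2b^{\sqrt x-1}/2)+\exp(-\delta_0^2e_xn_x/2).$$
This is at most $e^{-x}$ for large $x$. $\square$

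3.2. *Descending paths.* Fix a seat $o$ and a level $x_0$. For $x\ge x_0$, let $W_x$ be the set of seats of $B_x(o)$ from which $o$ can be reached by a path of the layer along which $\max(d(\cdot,o),x_0)$ does not increase. The set $W_x$ is determined by the ties inside $B_x(o)$, and $W_{x_0}=K_{x_0}(o)$. With $\delta=\delta_0/b$, define
$$\mathcal G=\big\{|W_{x_0}|\ge x_0,\ \text{ and }\ |W_x|\ge\delta n_x\text{ for all }x_0<x\le L\big\}.$$

PROPOSITION 3.4. *Let $\eta>0$. In regime* (A), *let $x_0$ be a large enough constant. In regime* (B), *let $x_0=\lfloor aL\rfloor$. Then $\mathbb P(\mathcal G)\ge\theta_*-\eta$ for large $L$.*

PROOF. For $x>x_0$, choose a block of level $x-1$ in $B_x(o)\setminus B_{x-1}(o)$. Let $D_x$ be a largest cluster of level $x-1$ in this block. By Proposition 3.3, $|D_x|\ge\delta n_x$ except with probability $e^{-(x-1)}$.

If a tie joins $D_x$ to $W_{x-1}$, then $D_x\subset W_x$. Given the ties of level less than $x$, and if $|D_x|\ge\delta n_x$, the probability that there is no such tie is at most $\exp(-\delta e_x|W_{x-1}|)$. By induction on $x$, for any $M$,
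$$\mathbb P(\mathcal G)\ge\mathbb P\big(|K_{x_0}|\ge\max(x_0,M/e_{x_0+1})\big)-e^{-\delta M}-\sum_{x_0<x\le L}\big(e^{-(x-1)}+e^{-\delta^2e_xn_{x-1}}\big).$$
Choose $M$ with $e^{-\delta M}\le\eta/3$. For $x_0$ as in the statement, the sum is at most $\eta/3$. By Lemma 3.1, the first term is at least $\theta_*-\eta/3$. $\square$

## 4. An optimal search.

We remain in regime (A) or (B), with $x_0$ as in Proposition 3.4. Let $X$ be a level with $x_0<X<L$, given by:

- in regime (A), $n_X$ is of order $N^{1/(1+\gamma)}$;
- in regime (B), $X=L-\lceil\sqrt L\rceil$.

In both cases $n_X=o(N)$.

4.1. *The descent.* Fix $h$ and identify each individual with its $h$-seat. The sets $W_x$ and the event $\mathcal G_h=\mathcal G$ now refer to the layer $G_h$ and the seat $o_h$. The *rank* of $u$ is
$$r(u)=\min\big(\max(d(u,o_h),x_0),\,X+1\big).$$

The *$h$-descent* is the following depth-first walk, which uses the ties of all the layers.

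- If the current individual $u$ has unvisited neighbors of rank at most $r(u)$, the walk moves to one of smallest rank. Equal ranks are decided by a fixed order on $\Omega$.
- Otherwise, the walk returns to the individual from which $u$ was first reached.

The walk stops at the target, or when it would have to return from the source. It is a decentralized search, and its length is at most twice the number of visited individuals.

LEMMA 4.1. *Let $x_0\le x\le X$. Suppose that the descent visits an individual $u$ of rank larger than $x$ which has a neighbor $w\in W_x$. Then it reaches the target before it visits any other new individual of rank larger than $x$.*

PROOF. From $u$, the walk first explores the neighbors of rank at most $x$, and these excursions only visit ranks at most $x$. Suppose that they end without finding the target.

At that time $w$ has been visited. Moreover, $u$ and its ancestors have rank larger than $x$, so the walk has returned from every visited individual $v$ of rank at most $x$. All the neighbors of such a $v$ with rank at most $r(v)$ have therefore been visited. Following the descending path from $w$, we find that the target has been visited, a contradiction. $\square$

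4.2. *Individuals of top rank.* The *top walk* is the depth-first walk from the source in the graph induced on the individuals of rank $X+1$, with the same order. It is empty if the source has smaller rank. The individuals of rank $X+1$ visited by the descent form an initial segment of those visited by the top walk.

The next lemma is the only place where a second hierarchy is used. Its ties sample the $h$-seats uniformly.

LEMMA 4.2. *Let $W\subset\Omega$ be determined by $G_h$ and $o_h$. Let $w\ge2$ and $2\le m=o(N)$. Let $E$ be the event that the top walk visits at least $m$ individuals and that none of the first $m$ has a neighbor in $W$. Then*
$$\mathbb P(E,\ |W|\ge w)\le\exp(-cmw/N)+o(1).$$

PROOF. Fix $j\ne h$. We first check that $G_j$ has a large matching. The mean number of its ties that share no endpoint with another tie is at least $\lambda e^{-2\lambda}N/2$. Adding a tie changes the size of a maximum matching by at most $1$. By the Poincaré inequality for Poisson variables, this size has variance at most $\lambda N/2$. So, with probability $1-o(1)$, $G_j$ has a matching with at least $c_1N$ ties, where $c_1=\lambda e^{-2\lambda}/4$.

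Condition on all the layers and on all the $\sigma_i$ with $i\ne j$. Then $\pi=\sigma_j\circ\sigma_h^{-1}$ is a uniform bijection. When the top walk visits $u$, we expose:

- $\pi(u)$, if it is not yet known (a *forward* exposure);
- then, one at a time, the unknown values $\pi^{-1}(v)$ for the neighbors $v$ of $\pi(u)$ in $G_j$ (*backward* exposures).

These exposures determine the walk. Each reveals one value of $\pi$, so at least $m$ of them are made during the first $m$ visits.

Consider the first $m$ exposures, as long as no neighbor in $W$ has been found. Every seat whose image is known is the source or a neighbor of a visited individual. So at least $w-1$ seats of $W$ have an unknown image, and a backward exposure finds a neighbor in $W$ with conditional probability at least $(w-1)/N$.

A forward exposure is followed by a backward one if $\pi(u)$ belongs to a tie of the matching whose two preimages were unknown. This has conditional probability at least $2(c_1N-m)/N$, which exceeds $c_1$ for large $L$.

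Thus each successive pair of exposures finds a neighbor in $W$ with conditional probability at least $c_1w/(2N)$. There are $\lfloor m/2\rfloor$ such pairs, and the bound follows. $\square$

4.3. *Duration of the descent.*

PROPOSITION 4.3. *Let $t=o(N)$. Assume that $t/N^\kappa\to\infty$ in regime* (A), *and that $t/N^a\to\infty$ in regime* (B). *Let $F_h$ be the event that the $h$-descent does not reach the target within $t/(2H)$ steps. For each fixed $k\ge2$,*
$$\mathbb P\big(|\mathcal C|\ge k,\ \mathcal G_h,\ F_h\big)\le e^{-ck}+o(1).$$

PROOF. Let $m=\lfloor t/(8H)\rfloor$.

*Step* 1: *The top walk is long.* On $\{|\mathcal C|\ge k\}$, choose a connected set of $k$ individuals containing the source, without reference to the target. By exchangeability, all of them have rank $X+1$, except with probability $kn_X/(N-1)=o(1)$. In that case the top walk visits at least $k$ individuals.

Let $W$ be a largest cluster of $G_h$ in a block of level $L-1$ that does not contain $o_h$. All its seats have rank $X+1$. By Proposition 3.3, $|W|\ge\delta N$ with probability $1-o(1)$.

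Apply Lemma 4.2 with $k$ in place of $m$. Except with probability $e^{-ck}+o(1)$, some individual of the top walk has a neighbor in $W$. The top walk then visits all of $W$, hence at least $m$ individuals.

*Step* 2: *Entering $W_X$.* On $\mathcal G_h$ we have $|W_X|\ge\delta n_X$. In both regimes $mn_X/N\to\infty$. By Lemma 4.2, except with probability $o(1)$, one of the first $m$ individuals of the top walk has a neighbor in $W_X$. By Lemma 4.1, the descent then reaches the target, and it visits at most $m$ individuals of rank $X+1$.

*Step* 3: *The lower ranks.* Let $U_x$ be the number of individuals of rank $x$ visited by the descent. Clearly $U_{x_0}+U_{x_0+1}\le n_{x_0+1}$.

Now let $x_0+2\le x\le X$. Condition on everything except the ties of $G_h$ between $W_{x-1}$ and the seats of rank $x$. This fixes $W_{x-1}$. Run the descent with these ties deleted, and let $u_1,u_2,\dots$ be the individuals of rank $x$ that it visits.

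The deleted ties cannot be used from their endpoint of lower rank. So the true descent agrees with this one until it meets the first $u_i$ that carries a deleted tie. By Lemma 4.1, it visits no new individual of rank $x$ after that.

The $u_i$ carry deleted ties independently, each with probability $1-\exp(-\varepsilon_x|W_{x-1}|/s_x)$. On $\{|W_{x-1}|\ge\delta n_{x-1}\}$, the variable $U_x$ is therefore dominated by a geometric variable of mean at most $C/e_x$. Hence
$$\mathbb E\Big[\sum_{x\le X}U_x;\ \mathcal G_h\Big]\le n_{x_0+1}+C\sum_{x\le X}\frac1{e_x}.$$
The right-hand side is $O(n_X^\gamma)=O(N^\kappa)$ in regime (A), and $O(N^a+L^2)$ in regime (B). In both cases it is $o(t)$. By Markov's inequality, $\sum_{x\le X}U_x\le m$ on $\mathcal G_h$, except with probability $o(1)$.

Outside the exceptional events, the descent reaches the target after visiting at most $2m$ individuals. It takes at most $4m\le t/(2H)$ steps. $\square$

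4.4. *Proof of Theorems* 1.2 *and* 1.3. The upper bounds were proved in Section 2.3. The lower bounds are trivial if $\theta=0$ in Theorem 1.2, or if $\lambda a\le1$ in Theorem 1.3. So we may assume regime (A) or (B).

For $h=1,\dots,H$ in turn, run the $h$-descent afresh for at most $t/(2H)$ steps. If it fails, retrace these steps to the source. The whole search takes at most $t$ steps. By Proposition 4.3,
$$S_L(t)\ge\mathbb P\Big(|\mathcal C|\ge k,\ \bigcup_h\mathcal G_h\Big)-He^{-ck}-o(1).\tag{2}$$

Let $Y=L$ in regime (A) and $Y=x_0$ in regime (B). For large $L$, the event $\mathcal G_h$ implies $|K_Y^h(o_h)|\ge k$. So the probability in (2) is at least
$$\mathbb P\Big(|\mathcal C|\ge k,\ \max_h|K_Y^h(o_h)|\ge k\Big)-H\Big(\mathbb P\big(|K_Y^1(o_1)|\ge k\big)-\mathbb P(\mathcal G_1)\Big).$$
Let $L\to\infty$, then $k\to\infty$, then $\eta\to0$. By Lemma 2.2 and Proposition 3.4,
$$\liminf_{L\to\infty}S_L(t)\ge\zeta\big(1-(1-\theta_*)^H\big).$$
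This proves Theorem 1.2(ii). For Theorem 1.3, apply it with $t=N^a$ and with regime (B) set up for some $a'<a$ such that $\lambda a'>1$. Then let $a'\uparrow a$. $\square$

4.5. *Proof of Theorem* 1.4. Parts (i) and (iii) were proved in Section 2.3.

(ii) Fix $z_0$ for which $\theta>0$, and take $e_x$, $\delta$, $x_0$ and $c_1$ as for the mean degree $z_0$. The proof of Proposition 4.3 holds with the same constants for every $z\ge z_0$. Indeed, it uses only that $\varepsilon_x\ge e_x$ and that the layers contain large clusters and large matchings.

The event in (2) is increasing in the ties. Hence $\liminf S_L(N^a)\ge\zeta(1-(1-\theta)^H)\ge\theta^2$, where $\zeta$ and $\theta$ are computed at $z_0$.

It remains to see that $\theta\to1$ as $z_0\to\infty$. Once $\theta>0$, an infinite cluster exists a.s., by Kolmogorov's zero–one law. It meets a given block of large level with probability close to $1$. When the intensity is then increased, this block becomes connected with probability close to $1$.

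(iv) A seat at distance $x$ from $o_1$ has a Poisson number of ties of $G_1$ into $B_{x-1}(o_1)$, with mean at least $\lambda/(gbL)$. These ties are independent of those leaving $B_x(o_1)$. So there is a path from the source along which $d(\cdot,o_1)$ decreases at every step, and the greedy walk follows such a path. To see this, note that at each step of the greedy walk the ties of $G_1$ from the current seat into $B_{x-1}(o_1)$ are still unexposed. The walk thus reaches the target in at most $L$ steps, except with probability $L\exp(-\lambda/(gbL))$. This tends to $0$ when $z\ge(\ln N)^2$. $\square$

## APPENDIX

**Proof of Lemma 2.2.** Fix $k$. Explore each $K_Y^h(o_h)$ until it is exhausted or $k$ seats have been found, and then explore $\mathcal C$ in the same way. The numbers of exposed ties and of drawn seats are tight as $L\to\infty$. In each hierarchy, the mutual distances between the drawn seats and $o_h$ tend to infinity in probability.

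Let $\alpha>0$. Since $(\varepsilon_x)$ converges to $(e_x)$ in $\ell^1$, the levels of the exposed ties are tight. With probability tending to $1$, the explorations started from the different drawn seats and from the $o_h$ therefore stay in disjoint blocks. They can be coupled with independent explorations of the infinite layer.

In the limit, the clusters of the target are $H$ independent copies of $K_\infty$, independent of the component of the source. This component is a branching structure. The source belongs to $H$ independent copies of $K_\infty$, and every other member of a cluster belongs to $H-1$ further independent copies. By the usual extinction criterion [1], each of the $H$ branches at the source is finite with probability $q$. The component is thus infinite with probability $\zeta=1-q^H$.

Let $\alpha=0$. The levels of the exposed ties now tend to infinity in probability. With probability tending to $1$, every exposed tie leads to a new seat. The clusters of the target converge to Galton–Watson trees with Poisson$(\lambda a)$ offspring, and the component of the source converges to one with Poisson$(z)$ offspring. These limits are independent.

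In both cases, letting $k\to\infty$ concludes the proof. $\square$
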